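# Model Checking Pseudo-Orbits Is Undecidable for Rotations of Three-Dimensional Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-orbits describe linear dynamical systems that are run with limited precision. Reachability for pseudo-orbits is known to be decidable for diagonalisable systems, which raises the question of whether their $\omega$-regular properties are decidable as well. We show that they are not. The problem is undecidable for every rotation of $\mathbb R^3$ of infinite order, with a fixed starting point, three fixed halfspaces as predicates, and a safety property as the only input. For exact orbits of the same systems, model checking is decidable. With semialgebraic predicates the problem is $\Sigma^1_1$-complete for every linear isometry of infinite order in dimension at least three. We also treat the remaining isometries: the problem is decidable for those of finite order, and Diophantine-hard for the other rotations of the plane.

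## 1 Introduction

A square matrix $M$ and a vector $s$ form a *linear dynamical system* (LDS), whose *orbit* is $\langle s,Ms,M^2s,\ldots\rangle$. Finitely many semialgebraic sets, called *predicates*, turn any sequence of points into an infinite word: the $n$th letter records which predicates contain the $n$th point. The *model-checking problem* asks whether the word of the orbit is accepted by a given Büchi automaton.

This problem contains the Skolem and Positivity Problems for linear recurrence sequences. Both are open, and the latter is tied to unsolved questions in Diophantine approximation [18]. Nevertheless, model checking is decidable in dimension at most three [16]. For diagonalisable systems it is decidable in every dimension if the property is prefix-independent [2].

One way around the number-theoretic obstacles is to give up exact dynamics. An *$\epsilon$-pseudo-orbit* of $s$ is a sequence with $p_0=s$ and $\|p_{n+1}-Mp_n\|\le\epsilon$ for all $n$, a notion that goes back to Anosov, Bowen and Conley (see [8]). D'Costa et al. showed that one can decide whether a point, hyperplane or halfspace is reached by $\epsilon$-pseudo-orbits for every $\epsilon>0$ [9]. For diagonalisable systems, the same is true of every semialgebraic target [10]. When only the starting point is perturbed, decidability is known for all matrices [1, 10, 13].

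These results suggest that tolerating small errors makes verification easier. Accordingly, Karimov, Kelmendi, Ouaknine and Worrell [14] raised the model-checking problem for pseudo-orbits. It is at least as hard as Positivity, since an orbit stays in a closed halfspace if and only if, for every $\epsilon$, some $\epsilon$-pseudo-orbit does. To our knowledge its decidability has remained open.

**We prove that model checking of pseudo-orbits is undecidable, already for systems whose exact model-checking problem is decidable.** One such system has the matrix
$$
M=\begin{bmatrix}3/5&-4/5&0\\4/5&3/5&0\\0&0&1\end{bmatrix},
$$
a fixed rational starting point, and the predicates $y>0$, $x>1$ and $x>z$. No algorithm can tell, given a regular safety property, whether some finite precision guarantees that this system satisfies it. More generally, we obtain the following for an orthogonal $d\times d$ matrix $M$.

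- If $M$ has infinite order and $d\ge3$, the problem is undecidable (Theorem 4), and in fact $\Sigma^1_1$-complete (Theorem 9).
- If $M$ has finite order, the problem is decidable (Theorem 10).
- If $M$ has infinite order and $d=2$, a decision procedure would determine which blocks occur in the continued fraction of the angle of $M$ (Theorem 11).

The closest earlier undecidability results concern richer models. Asarin and Bouajjani [4] treat infinitesimally perturbed Turing machines and piecewise affine systems. We borrow their idea of accepting once a computation has exhausted the available precision. In their systems the program is built into the dynamics, whereas our dynamics is one fixed isometry and the automaton only observes it. Karimov et al. [15] prove that multiple reachability from a semialgebraic *set* of starting points is undecidable in dimension 10, using Hilbert's tenth problem. The connection between automata on codings of rotations and continued fractions is well known; see [12]. See also [21] for recent work on model checking noisy toric words.

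### 1.1 High-level sketch of the reduction

A rotation of $\mathbb R^3$ preserves the distance from its axis and the height along it. Noise can move both quantities slowly. We use them as the two counters of a Minsky machine.

The difficulty is that finitely many semialgebraic predicates divide space into finitely many connected pieces. They cannot mark off infinitely many counter values. The marks come from the rotation instead. A halfspace cuts an arc, or *window*, out of the circle on which the point currently moves. By the three-gap theorem, the point returns to this window in only three ways. As the window shrinks, this triple changes at an infinite discrete sequence of widths, and each change is a step of the Euclidean algorithm.

A finite automaton cannot store the return times, but it can count steps and full turns modulo $4$. We show that this suffices to notice every change of the triple and to tell in which direction it went. The width of a window thus becomes a counter that the noise writes and the automaton reads.

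The automaton rejects unless the two counters follow the program of a given machine. It accepts on seeing a return that no exact rotation could produce. Noise of size $\epsilon$ can forge such a return only when a window is very narrow. So the automaton can be made to accept for every $\epsilon$ exactly when the counters of the machine are unbounded.

## 2 Mathematical tools

Matrices have real algebraic entries, and $\|\cdot\|$ is the Euclidean norm. Angles are measured in turns. We write $\lfloor\varphi\rceil$ for the integer nearest to $\varphi$, and $[\![\varphi]\!]$ for the distance from $\varphi$ to $\mathbb Z$.

### 2.1 Counter machines

A *two-counter machine* has finitely many states and two counters over $\mathbb N$, both initially zero. Each transition is guarded by a condition saying which counters are zero, and it increments or decrements exactly one counter. This is no restriction, since a pure test can be padded with an increment followed by a decrement. We use two classical facts.

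**(M1)** It is $\Pi^0_1$-hard to decide whether the counters are unbounded along the run of a deterministic machine. This follows by applying Minsky's simulation [17] to a Turing machine that also counts its own steps.

**(M2)** It is $\Sigma^1_1$-hard to decide whether a nondeterministic machine has a run that visits the initial state infinitely often [3, 11].

### 2.2 The three-gap theorem and its applications

Fix an irrational $\theta\in(0,1/2)$. We think of $v=(n,m)\in\mathbb Z^2$ as $n$ steps of the rotation by $\theta$ that make $m$ full turns. Its *duration* is $t(v)=n$ and its *displacement* is $\sigma(v)=n\theta-m$.

Let $a_0=(1,0)$ and $b_0=(1,1)$. Given $a_j$ and $b_j$, put $\alpha_j=\sigma(a_j)$, $\beta_j=-\sigma(b_j)$ and $c_j=a_j+b_j$, and define
$$
(a_{j+1},b_{j+1})=\begin{cases}(c_j,b_j)&\text{if }\alpha_j>\beta_j,\\(a_j,c_j)&\text{otherwise.}\end{cases}
$$
This is the subtractive Euclidean algorithm on $(\theta,1-\theta)$. By induction, $(a_j,b_j)$ is a basis of $\mathbb Z^2$, the numbers $\alpha_j$ and $\beta_j$ are positive, and
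$$
t(a_j)\beta_j+t(b_j)\alpha_j=1. \tag{1}
$$
The numbers $\ell_j=\alpha_j+\beta_j$ decrease to $0$, and $\ell_{j+1}=\max(\alpha_j,\beta_j)\ge\ell_j/2$. We call $I_j=(\ell_{j+1},\ell_j]$ the $j$th *band* and its middle third its *core*. The length of the band is $|I_j|=\min(\alpha_j,\beta_j)$.

Let $\Delta_j=\{a_j,b_j,c_j\}$. Consecutive triples share two vectors. The only vector in $\Delta_{j+1}\setminus\Delta_j$ is $c_{j+1}$. The only vector in $\Delta_{j-1}\setminus\Delta_j$ is one of $\pm(a_j-b_j)$, and we call it $d_j$. Since $|\sigma(d_j)|=\ell_j$, the vectors $d_j$ are pairwise distinct.

Let $W$ be an open interval of length at most $1$ and let $\xi\in W$. The *first-return vector* of $\xi$ is the vector $v$ of least positive duration with $\xi+\sigma(v)\in W$. The next lemma is a form of Slater's theorem [20].

**Lemma 1.** *Let $W=(r,r+w)$ with $w\in I_j$. The first-return vector of $\xi\in W$ is $a_j$ if $\xi<r+w-\alpha_j$, is $b_j$ if $\xi>r+\beta_j$, and is $c_j$ otherwise. These three parts of $W$ have lengths $w-\alpha_j$, $w-\beta_j$ and $\ell_j-w$.*

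*Proof.* Take $r=0$ and drop the index $j$. The vector $a$ returns $\xi$ to $W$ exactly in the first case, and $b$ does so exactly in the second. The two cases are disjoint because $w\le\alpha+\beta$. In the third case, $\xi+\alpha-\beta\in[w-\beta,\alpha]\subseteq W$, so $c$ returns $\xi$ to $W$.

Now let $v=ka+k'b$ be any returning vector of positive duration. If $kk'<0$ then $|\sigma(v)|\ge\alpha+\beta\ge w$, which is impossible. So $k,k'\ge0$. If $k'=0$ then $a$ also returns, and if $k=0$ then $b$ also returns. Otherwise $t(v)\ge t(c)>\max(t(a),t(b))$. ∎

From now on $e^{2\pi i\theta}$ is algebraic. Baker's theorem [5] then provides $C\ge1$ such that
$$
|\sigma(v)|\ge N^{-C}\qquad\text{whenever }N\ge2\text{ and }1\le t(v)\le N. \tag{2}
$$

**Lemma 2.** *If $\ell_j\le1/2$ then $|I_j|\ge\ell_j^{2C}$. For all small $u>0$, every open arc of length $u$ contains one of any $\lceil u^{-2C}\rceil$ consecutive points of an orbit of the rotation by $\theta$.*

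*Proof.* Say $\alpha_j\ge\beta_j$; the other case is symmetric. By (1) we have $t(b_j)\le2/\ell_j$, so (2) gives $\beta_j\ge(\ell_j/2)^C\ge\ell_j^{2C}$.

Let $u\in I_j$. A two-sided orbit visits the arc infinitely often in both directions. By Lemma 1 and (1), consecutive visits are at most $t(c_j)\le1/|I_j|\le u^{-2C}$ steps apart. ∎

## 3 Undecidability for isometries of infinite order

**Problem 3 (pseudo-model-checking).** Given a matrix $M$, a point $s\in\mathbb Q^d$, semialgebraic predicates and a Büchi automaton $\mathcal A$, decide whether for every $\epsilon>0$ there is an $\epsilon$-pseudo-orbit of $s$ whose word is accepted by $\mathcal A$.

If $\mathcal A$ describes the bad behaviours, a negative answer means that some finite precision makes the system correct. A *reachability automaton* is a deterministic automaton that accepts exactly the words leading it to a designated sink. The complements of the languages of such automata are the regular safety properties.

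**Theorem 4.** *Let $M$ be an orthogonal matrix of infinite order and dimension $d\ge3$. There are a starting point and three predicates for which pseudo-model-checking is $\Pi^0_1$-hard, with a reachability automaton as the only input. If $1$ is an eigenvalue of $M$, and in particular if $M$ is a rotation of $\mathbb R^3$, the predicates can be taken to be halfspaces.*

### 3.1 A counter stored in a window

A *window sequence* consists of angles $\varphi_n\in\mathbb R$ and widths $w_n\in[0,1/2)$ such that $0<\varphi_{n+1}-\varphi_n<1/2$. Its *drift* at step $n$ is
$$
|\varphi_{n+1}-\varphi_n-\theta|+|w_{n+1}-w_n|.
$$
A time $n$ is a *visit* if $[\![\varphi_n]\!]<w_n/2$. Two consecutive visits $k<k'$ form a *return*, which is completed at time $k'$. Its vector is $(k'-k,\ \lfloor\varphi_{k'}\rceil-\lfloor\varphi_k\rceil)$.

Fix $j_0\ge1$. We describe a finite-state transducer, the *monitor*. At time $n$ it reads two bits: whether $n$ is a visit, and whether $\sin2\pi\varphi_n>0$. The second bit changes from true to false exactly when the angle reaches or passes a point of $\mathbb Z+1/2$. The monitor can therefore compute the vector $v$ of each return modulo $4$. By counting up to a fixed bound, it can also tell whether $v=d_{j_0+1}$.

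The monitor stores a basis $(a,b)$ of $(\mathbb Z/4)^2$, initially $(a_{j_0},b_{j_0})$. When a return is completed, it expresses $v$ in this basis and acts as follows.

| Coordinates of $v$ modulo $4$ | Report | New basis |
|---|---|---|
| $(1,0)$, $(0,1)$, $(1,1)$ | none | $(a,b)$ |
| $(1,2)$ | increment | $(a+b,\ b)$ |
| $(2,1)$ | increment | $(a,\ a+b)$ |
| $(1,-1)$ | decrement | $(a-b,\ b)$ |
| $(-1,1)$ | decrement | $(a,\ b-a)$ |
| $(0,0)$ | alarm | $(a,b)$ |
| any other | error | $(a,b)$ |

The *index* $j(n)$ is $j_0$ plus the number of increments minus the number of decrements reported up to time $n$. The *counter value* is $j(n)-j_0$. The monitor stores neither number. A return completed at time $n$ is *regular* if its vector lies in $\Delta_{j-1}\cup\Delta_j\cup\Delta_{j+1}$, where $j=j(n-1)$.

**Lemma 5.** *As long as all returns are regular and the counter value has not been negative, the following hold.*

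1. *The stored basis is $(a_j,b_j)$ modulo $4$, where $j$ is the current index.*
2. *A vector in $\Delta_j$ causes no report, the vector $c_{j+1}$ causes an increment, and $d_j$ causes a decrement. There are no alarms or errors.*
3. *The monitor can keep track of whether the counter value is zero.*

*Proof.* In the basis $(a_j,b_j)$, the elements of $\Delta_j$ have the coordinates in the first row of the table. The vector $c_{j+1}$ has coordinates $(1,2)$ or $(2,1)$, and $d_j$ has coordinates $(1,-1)$ or $(-1,1)$. These seven pairs are distinct and non-zero modulo $4$. In each case the table performs or undoes the corresponding step of the Euclidean algorithm. This proves (1) and (2) by induction. For (3), a decrement brings the value to zero exactly when its vector is $d_{j_0+1}$. ∎

### 3.2 Small noise cannot mislead the monitor

The noise is adversarial. It may hold the width near the border of two bands, or push the point just outside the window. The next lemma shows that the index nevertheless follows the width. The idea is that a noisy return is an exact return for a slightly different window, and that the width cannot cross the core of a band before all three of its returns have been seen.

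**Lemma 6.** *There are constants $E$ and $j^*$, depending only on $\theta$, with the following property. Let $j_0\ge j^*$, and let $w_0$ lie in the middle ninth of $I_{j_0}$. Suppose that for all $k<n$ we have $j(k)\ge j_0$ and the drift at step $k$ is at most $w_k^E$. Then all returns completed by time $n$ are regular, and*
$$
\ell_{j(n)+2}<w_n<\ell_{j(n)-1}.
$$

*Proof.* We prove regularity by induction on $n$, together with the following statement, which implies the displayed bounds.

> $(*)$ If $w_n$ is in the core of $I_i$, then $j(n)=i$. If $w_n$ is between the cores of $I_{i+1}$ and $I_i$, then $j(n)\in\{i,i+1\}$.

The case $n=0$ is clear. Let $n>0$ and write $w=w_n$. By induction $w_k<\ell_{j_0-1}$ for $k<n$. Hence $0<w<2\ell_{j_0-1}$, and the choice of $j^*$ makes $w$ as small as we need. Put
$$
u=\tfrac1{10}(w/2)^{2C},\qquad N=\lceil u^{-2C}\rceil,\qquad \eta=\tfrac1{100}N^{-C}.
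$$
Then $\eta\le u/100$. By Lemma 2, the band containing $w$ and its two neighbours have length at least $10u$. Both $N$ and $1/\eta$ are bounded by fixed powers of $1/w$. We can therefore fix $E\ge3$ such that $4N(2w)^E\le\eta$ for all small $w$.

Let $J$ be the set of times $k\ge0$ with $n-4N\le k\le n$. Let $\psi_k=\varphi_n+(k-n)\theta$ be the exact orbit through $\varphi_n$. The drift bound gives $w_k\le\frac43w_{k+1}$. A backward induction on $k\in J$ now shows that $w_k\le2w$ and
$$
|w_k-w|\le\eta,\qquad|\varphi_k-\psi_k|\le\eta .
$$
Thus $k\in J$ is a visit if $[\![\psi_k]\!]<w/2-2\eta$, and is a visit only if $[\![\psi_k]\!]<w/2+2\eta$. By Lemma 2, any $N$ consecutive times in $J$ include a visit.

**Noisy returns are exact returns.** Let $k<k'$ be consecutive visits in $J$, and let $v$ be the vector of this return, so that $t(v)\le N$. Put $\xi=\psi_k-\lfloor\psi_k\rceil$ and $\xi'=\psi_{k'}-\lfloor\psi_{k'}\rceil$. Then $\xi'=\xi+\sigma(v)$. Let $W$ be the smallest open interval that contains
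$$
W_0=(-w/2+2\eta,\ w/2-2\eta)
$$
and the open $\eta$-neighbourhoods of $\xi$ and $\xi'$. The endpoints of $W$ are within $3\eta$ of $\pm w/2$.

Suppose that $\psi_h$ lies in $W$ modulo $1$ for some $k<h<k'$. It does not lie in $W_0$, because $h$ is not a visit. It is therefore within $4\eta$ of $\xi$ or of $\xi'$, which contradicts (2). So $v$ is the first-return vector of $\xi$ for $W$. By Lemma 1, $v\in\Delta_i$ for a band $I_i$ that contains a number within $6\eta$ of $w$.

We now distinguish three cases.

**Case 1: $n<4N$.** Then $0\in J$, so $|w-w_0|\le\eta$ and $w$ is in the core of $I_{j_0}$. All returns so far have vectors in $\Delta_{j_0}$. They are regular, and $j(n)=j_0$.

**Case 2: $n\ge4N$ and $w$ is in the core of $I_i$.** Since $w_{n-3N}\in I_i$, the induction hypothesis gives $j(n-3N)\in\{i-1,i,i+1\}$. Every return completed after time $n-3N$, up to time $n$, starts in $J$. Its vector is therefore in $\Delta_i$.

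We claim that all three vectors of $\Delta_i$ occur. Lemma 1 divides $(-w/2,w/2)$ into three parts, each of length at least $|I_i|/3\ge3u$. Consider the central subinterval of length $u$ of any one part. By Lemma 2 it contains $\psi_k$ modulo $1$ for some $k$ with $n-3N\le k<n-2N$. This $k$ is a visit, and the next visit occurs by time $n-N$. Passing from $(-w/2,w/2)$ to $W$ moves the division points by at most $3\eta$. Hence this return has the vector belonging to the chosen part, which proves the claim.

By Lemma 5, vectors of $\Delta_i$ leave the index $i$ unchanged. They either leave an index $i\pm1$ unchanged or move it to $i$, and one of the three does move it. So the returns are regular and $j(n)=i$.

**Case 3: $n\ge4N$ and $w$ is between the cores of $I_{i+1}$ and $I_i$.** Then $w_{n-1}$ is in one of these cores or between them, so $j(n-1)\in\{i,i+1\}$. A return completed at time $n$ has its vector in $\Delta_i\cup\Delta_{i+1}$. It is regular, and it keeps the index in $\{i,i+1\}$. ∎

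### 3.3 From counters back to pseudo-orbits

Let $M$ be as in Theorem 4. It has an eigenvalue that is not a root of unity. Hence there is an invariant plane $P$, with algebraic orthonormal coordinates $x,y$, on which $M$ rotates by an irrational angle $\theta\in(0,1/2)$. Write $(x,y)=(\rho\cos2\pi\varphi,\ \rho\sin2\pi\varphi)$.

If $1$ is an eigenvalue of $M$, let $z$ be the coordinate along a fixed algebraic unit eigenvector for it. Otherwise let $z$ be the norm of the component in $P^\perp$. In both cases $\rho$ and $z$ are $M$-invariant and $1$-Lipschitz. Moreover, a change of $(\rho,z)$ by a vector of length $\delta$, within the positive quadrant, can be effected by a perturbation of norm $\delta$ that leaves $\varphi$ unchanged.

A *chart* consists of two things:

- a homeomorphism $(\rho,z)\mapsto(w^1,w^2)$ from an open subset of $(0,\infty)^2$ onto $(0,1/2)^2$;
- semialgebraic sets $V_1,V_2$ such that, on the domain of this map, a point is in $V_i$ if and only if $[\![\varphi]\!]<w^i/2$.

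Our predicates are $V_1$, $V_2$ and $\{y>0\}$. They supply the input of two monitors, one for each window. We take $j_0\ge j^*$ so large that $\ell_{j_0-1}<\min(\theta,1/2-\theta)$. Then the drift bound of Lemma 6 ensures $0<\varphi_{n+1}-\varphi_n<1/2$. We let $s$ be a rational point at which both widths lie in the middle ninth of $I_{j_0}$. Such a point exists because the condition holds on a non-empty open set.

**Lemma 7.** *Let $\epsilon>0$. Consider any finite or infinite sequence of increments and decrements of two counters that keeps both counters non-negative. There is an $\epsilon$-pseudo-orbit of $s$ along which all returns are regular and the monitors make exactly these reports, one at a time. Its angle advances by exactly $\theta$ at each step. After each report, each width is in the interior of the band given by the corresponding index.*

*Proof.* Suppose that $w^1$ is in the interior of $I_j$, where $j$ is the index of the first monitor, and that the next operation should move this index to $j'=j\pm1$. The second counter is treated in the same way.

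Choose a finite monotone sequence of widths that starts at the current value of $w^1$. All its terms but the last lie in the interior of $I_j$, and the last lies in the interior of $I_{j'}$. Choose the terms so close together that passing from one to the next, with $w^2$ fixed, moves $(\rho,z)$ by at most $\epsilon$.

To pass from one width to the next, follow the exact dynamics until a visit whose angle lies in both the old and the new window. Such a visit occurs because $\theta$ is irrational. Change the width in the following step. In this way every return is an exact first return for a window of constant width.

By Lemma 1, all return vectors lie in $\Delta_j$ before the last change and in $\Delta_{j'}$ after it. After the last change, follow the exact dynamics until the vector of $\Delta_{j'}\setminus\Delta_j$ occurs. It does occur, because it is the first-return vector on an interval of positive length. The first monitor thus makes exactly the desired report. The second window never changes, so the second monitor is silent. ∎

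### 3.4 The reduction

*Proof of Theorem 4.* We use the chart
$$
V_1=\{x>1\},\quad V_2=\{x>z\},\qquad w^1=\tfrac1\pi\arccos\tfrac1\rho,\quad w^2=\tfrac1\pi\arccos\tfrac z\rho,
$$
with domain $\rho>1$, $0<z<\rho$. When $z$ is a linear coordinate, all three predicates are halfspaces.

Given a deterministic two-counter machine, we construct a reachability automaton $\mathcal A$. It runs the two monitors and stores the current state of the machine. The zero tests are supplied by Lemma 5(3). On each letter it acts as follows.

- If a monitor raises an alarm, $\mathcal A$ enters its accepting sink.
- If neither monitor reports anything, the stored machine state is unchanged.
- If there is exactly one report, and it is the operation of the machine's next transition, $\mathcal A$ takes that transition.
- In all other cases, $\mathcal A$ enters a rejecting sink.

We claim that the instance is positive if and only if the counters of the machine are unbounded. The theorem then follows from (M1).

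**Bounded counters.** Suppose that the counters never exceed $K$, and put $w_{\min}=\ell_{j_0+K+2}$. The points at which both widths lie in $[w_{\min},\ell_{j_0-1}]$ correspond to a compact set of pairs $(\rho,z)$ inside the domain of the chart. So there is $\epsilon>0$ such that every step of an $\epsilon$-pseudo-orbit from such a point stays in the domain and has drift at most $w_{\min}^E$ for both windows.

Consider any $\epsilon$-pseudo-orbit of $s$. We argue by induction on time, for as long as $\mathcal A$ has not rejected. Suppose that all returns before time $n$ were regular. By Lemma 5 the zero tests were correct, so the counter values have followed the run of the machine and have stayed in $[0,K]$. The bounds of Lemma 6 place all earlier widths in $[w_{\min},\ell_{j_0-1}]$, so the drift hypothesis holds at all steps before $n$. By Lemma 6, any return completed at time $n$ is regular as well. Hence no alarm is raised, and $\mathcal A$ does not accept.

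**Unbounded counters.** Suppose that counter $i$ is unbounded, and fix $\epsilon>0$. The map $(w^1,w^2)\mapsto(\rho,z)$ extends continuously to the compact square $[0,\ell_{j_0}]^2$. At width $w^i=0$, no point is in $V_i$. Use Lemma 7 to follow the run of the machine until $w^i$ is so small that replacing it by $0$, with the other width fixed, moves $(\rho,z)$ by at most $\epsilon$.

Continue exactly until a visit to window $i$, say at time $k$. Choose $v$ of positive duration with $|\sigma(v)|$ so small that $\varphi_k+4\sigma(v)$ is still in the window. Set $w^i$ to $0$ at time $k+1$, and restore it at time $k+4t(v)$. This produces a return with vector $4v$, which raises an alarm. The other window is unchanged throughout, so its monitor is silent. Thus $\mathcal A$ accepts. ∎

**Corollary 8.**

1. *In the setting of Theorem 4, no computable function of $\mathcal A$ gives a rational $\epsilon>0$ that is safe whenever some positive precision is safe. Here $\epsilon$ is safe if no $\epsilon$-pseudo-orbit is accepted.*
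2. *Pseudo-model-checking is undecidable for every diagonalisable matrix that has at least three eigenvalues of modulus one, counted with multiplicity, not all of them roots of unity.*
3. *It is undecidable for a fixed rotation of $\mathbb R^5$, with halfspace predicates and LTL specifications.*

*Proof.* (1) For rational $\epsilon$, the existence of an accepted $\epsilon$-pseudo-orbit is semidecidable by the Tarski–Seidenberg theorem. Such a function would make the positive instances recursively enumerable, contradicting $\Pi^0_1$-hardness.

(2) Project onto the real subspace spanned by the eigenvectors of modulus one, along the other eigenspaces. In a suitable algebraic basis the induced matrix is orthogonal. Pseudo-orbits project and lift with $\epsilon$ changing by a constant factor. The projections of rational points are dense, so a suitable starting point exists.

(3) Extend a rotation of $\mathbb R^3$ by the identity on an additional plane, starting at its origin. Assign to the states of $\mathcal A$ disjoint open sectors of this plane, each an intersection of two halfspaces. Arbitrarily small noise can select any sector at each time $n\ge1$. An LTL formula can say that the selected sectors spell the run of $\mathcal A$ and that this run reaches the accepting sink. ∎

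## 4 $\Sigma^1_1$-completeness

In the reduction above, the noise eventually overwhelms the counters. With a different chart it never does: we move the point away from the axis so quickly that errors of size $1$ remain negligible.

**Theorem 9.** *Let $M$ be an orthogonal matrix of infinite order and dimension $d\ge3$. There are a starting point and three semialgebraic predicates for which pseudo-model-checking is $\Sigma^1_1$-complete, with a Büchi automaton as the only input. The same holds if $\epsilon$ is a fixed rational in $(0,1]$ instead of being universally quantified.*

*Proof.* For fixed $\epsilon$, the problem asks for a sequence of real points and a run of the automaton that satisfy an arithmetical condition. Since $\Sigma^1_1$ is closed under quantification over $\mathbb N$, both versions are in $\Sigma^1_1$.

For hardness, let $D=E+2$, where we take $E$ to be an integer. Use the chart
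$$
h_1=\frac z\rho,\qquad h_2=\frac{\rho^{-1/D}}{h_1},\qquad V_i=\{x>\rho(1-h_i)\},\qquad w^i=\tfrac1\pi\arccos(1-h_i),
$$
on the domain $0<h_1,h_2<1$. Writing $H=h_1h_2$, the inverse map is given by $\rho=H^{-D}$ and $z=\rho h_1$.

Consider a point at which both widths are below $\ell_{j_0-1}$, where $j_0$ is large. Then $H\le h_i\le5(w^i)^2\le w^i$ and $\rho\ge z\ge H^{1-D}$. A perturbation of norm at most $1$ therefore changes $\varphi$, $\log\rho$ and $\log z$ by $O(H^{D-1})$. The same follows for $\log h_1$ and $\log h_2$, which are linear combinations of $\log\rho$ and $\log z$.

The width $w^i$ is a Lipschitz function of $\log h_i$ for $h_i\le1$. So the drift for each window is $O(H^{E+1})$, with a constant independent of $j_0$. For sufficiently large $j_0$ it is at most $(w^i)^E$, and the perturbed point remains in the domain of the chart.

Given a nondeterministic two-counter machine, let $\mathcal A$ run the two monitors and guess, at each report, an enabled transition with that operation. It rejects if there is no such transition, and also on an alarm, an error or two simultaneous reports. It passes through an accepting state whenever a transition enters the initial state of the machine.

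By the drift estimate and Lemmas 5 and 6, along every $1$-pseudo-orbit all returns are regular and all zero tests are correct until $\mathcal A$ rejects. An accepted $1$-pseudo-orbit therefore yields a run of the machine that visits the initial state infinitely often. Conversely, Lemma 7 turns such a run into an accepted $\epsilon$-pseudo-orbit for every $\epsilon>0$. The theorem follows from (M2). ∎

## 5 The remaining isometries

Two kinds of orthogonal matrices are not covered by Theorem 4: those of finite order, and rotations of the plane of infinite order.

### 5.1 Decidability for finite order

When $M$ has finite order, the point can travel far only while the automaton repeats cycles. A similar observation underlies Puri's analysis of drifting clocks in timed automata [19].

**Theorem 10.** *Pseudo-model-checking is decidable for orthogonal matrices of finite order.*

*Proof.* Let $M^m=I$. Substituting $q_n=M^{-n}p_n$ turns an $\epsilon$-pseudo-orbit into a sequence with $\|q_{n+1}-q_n\|\le\epsilon$. Add $n\bmod m$ to the state of the automaton. Each transition $\tau$ then has a semialgebraic guard $G_\tau$, consisting of the points at which it may be taken. We may assume that the initial state has no incoming transitions, and we intersect its guards with $\{s\}$.

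An *$\epsilon$-walk* is an accepting run $\tau_0\tau_1\cdots$ together with points $q_n\in G_{\tau_n}$ whose consecutive distances are at most $\epsilon$. We must decide whether $\epsilon$-walks exist for all $\epsilon>0$.

Let $G^\delta_\tau$ be the open $\delta$-neighbourhood of $G_\tau$. For a state $r$, let $Z^\delta_r$ be the set of points $q$ for which $r$ lies on a non-empty cycle whose transitions $\tau$ all satisfy $q\in G_\tau^\delta$. This set is open and semialgebraic.

A *$\delta$-itinerary* is an accepting run together with *anchors* $e_n\in G^\delta_{\tau_n}$. For each $n$, we require that either $e_{n+1}=e_n$, or both anchors lie in one connected component of $Z_r^\delta$, where $r$ is the state between $\tau_n$ and $\tau_{n+1}$.

A $\delta$-itinerary yields a $3\delta$-walk. Indeed, join distinct consecutive anchors by a path in $Z^\delta_r$ and mark points along it at distances at most $\delta$. At each marked point insert a cycle through $r$. Finally, replace each anchor and each marked point by points of the relevant guards within distance $\delta$ of it.

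Conversely, an $\epsilon$-walk yields a $3k\epsilon$-itinerary, where $k$ is the number of states. Cut the run into blocks of $k$ transitions, and choose a cycle in each block. Use the first point of a block as the anchor from the start of its cycle until the start of the next block's cycle. For the first block, use it from time $0$. Every point of the walk is within $2k\epsilon$ of its anchor. The points of each chosen cycle are within $2k\epsilon$ of both the old and the new anchor. Hence the segment joining these two anchors lies in $Z_r^{3k\epsilon}$, where $r$ is the state at which the cycle starts.

It remains to decide whether $\delta$-itineraries exist for all $\delta>0$. The conditions on an anchor depend only on its connected component in the partition generated by the sets $G_\tau^\delta$. So for each $\delta$ the question is a Büchi emptiness problem on a finite graph. By Hardt's triviality theorem, this graph is the same for all small $\delta$. It can be computed by running the standard algorithms for connected components with $\delta$ infinitesimal [6]. ∎

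### 5.2 Diophantine hardness in the plane

In the plane there is room for only one counter, but that counter reads out the Euclidean algorithm.

**Theorem 11.** *Let $M$ be an algebraic rotation of the plane by an irrational angle $\theta\in(0,1/2)$. There is a starting point $s$ with the following property. If pseudo-model-checking is decidable for $M$ and $s$, with the predicates $y>0$ and $x>1$, then it is decidable whether a given block of integers occurs in the continued fraction of $\theta$.*

*Proof.* Write $\theta=[0;k_1,k_2,\ldots]$. Let $\chi$ be the infinite binary word whose $j$th letter records whether $\alpha_j>\beta_j$. Its maximal runs of equal letters have lengths $k_1-1,k_2,k_3,\ldots$. So a given block occurs if and only if some prefix of $\chi$ lies in a regular language $U$ that can be computed from the block.

Use the single window $x>1$, with $j_0$ and $s$ chosen as in Section 3.3. When the index increases from $j$ to $j+1$, the row of the table that was used reveals the $j$th letter of $\chi$. Let $\mathcal A$ store the first $j_0$ letters of $\chi$ and append the revealed ones. It rejects on a decrement, on an error, or as soon as it has obtained a prefix in $U$. It accepts on an alarm.

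If some prefix of $\chi$ is in $U$, the counter is bounded for as long as $\mathcal A$ has not rejected. Otherwise it can be incremented forever. The two halves of the proof of Theorem 4 now show that the instance is positive exactly when no prefix of $\chi$ is in $U$. ∎

We know of no such angle $\theta$ for which occurrence of blocks has been shown to be decidable. It is not even known whether any of them has unbounded partial quotients. This is the same kind of obstacle as the one identified for the Positivity Problem in [18].

## 6 Discussion

For reachability, allowing small errors removes the number-theoretic difficulties of linear dynamical systems [9, 10]. For temporal properties it can have the opposite effect. A rotation of $\mathbb R^3$ has a decidable model-checking problem [16] and a decidable pseudo-reachability problem [10]. Yet it is undecidable whether the rotation satisfies a given safety property at some positive precision.

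The cause is neither expansion nor the presence of Jordan blocks. In Theorem 4 the matrix is an isometry, and all the pseudo-orbits we construct stay in one bounded region. The noise supplies slowly moving memory, and the return times of the rotation make this memory readable by a finite automaton.

Two cases remain open. First, for planar rotations we prove only Diophantine hardness, and we do not know whether the problem is undecidable. Second, our monitor counts modulo $4$, so Theorem 4 does not apply directly to LTL. Corollary 8 obtains undecidability for LTL in dimension five, and we do not know whether dimension three suffices.
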